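\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{problem}{Problem}

\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\bA{\mathbf{A}}
\def\bB{\mathbf{B}}
\def\CSP{\mathrm{CSP}}
\def\NCSP{\mathrm{\#CSP}}
\def\NHom{\mathrm{\#Hom}}
\def\NEmb{\mathrm{\#Emb}}
\def\emb{\operatorname{emb}}
\def\Gf{\mathsf{G}}
\def\Ex{\mathbb{E}}
\let\vf=\varphi

\title{A treewidth dichotomy for approximate counting of homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of approximately counting homomorphisms from a structure in a
class $\cC$ to an arbitrary structure. The problem is easy when $\cC$ has bounded
treewidth, and Bulatov and \v{Z}ivn\'y asked whether any other class of bounded arity
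is tractable. We answer this question for all monotone classes, that is, classes whose
Gaifman graphs are closed under taking subgraphs. Unless W[1] has randomised
fixed-parameter algorithms, a recursively enumerable monotone class admits a
fixed-parameter approximation scheme if and only if it has bounded treewidth. In all
other cases even an approximation within a polynomial factor is impossible. We obtain
the same dichotomy for hereditary classes that have bounded degree or exclude a minor,
and also for approximate counting of subgraphs. The main tool is a version of the
max-implementations of Bulatov and Hedayaty that works in graphs of maximum degree~3.
\end{abstract}

\section{Introduction}

Treewidth is the parameter that best explains how the shape of a Constraint
Satisfaction Problem (CSP) affects its complexity. An instance of the CSP can be given
as a pair of relational structures $\bA,\bB$, and its solutions are the homomorphisms
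from $\bA$ to $\bB$. If $\bA$ must belong to a class $\cC$ while $\bB$ is arbitrary,
we obtain the decision problem $\CSP(\cC,-)$ and the counting problem $\NCSP(\cC,-)$.
In this introduction all classes are recursively enumerable and have bounded arity,
and negative results rely on the usual assumptions of parameterized complexity.

Both problems are completely classified. Dalmau, Kolaitis, and Vardi \cite{DKV} showed
that $\CSP(\cC,-)$ is tractable if the cores of the structures in $\cC$ have bounded
treewidth, and Grohe \cite{Grohe} proved the converse. By the results of Flum and Grohe
\cite{FG} and Dalmau and Jonsson \cite{DJ}, exact counting is tractable if and only if
the structures themselves have bounded treewidth. Each of the two hardness proofs has
to dispose of homomorphisms that fold $\bA$ onto a small part of itself. The first does
so by passing to cores, the second by inclusion-exclusion. Neither method suffices for
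approximation. All bipartite graphs with an edge have the same core, and the unfolded
homomorphisms may be too few to be seen through the error of approximation.

Bulatov and \v{Z}ivn\'y \cite{BZ} asked whether approximation makes any new class
tractable. They proved that it does not if the Gaifman graphs of $\cC$ include all
\emph{fan-grids}, which are grids with arbitrarily many pendant vertices attached at
twelve places. This covers the classes closed under minors. Their reduction needs
vertices of unbounded degree and a grid whose edges are not subdivided. As far as we
know, it has remained the strongest lower bound beyond Grohe's theorem, and the question
was open even for the class of subgraphs of square grids. (Arenas et al.\ \cite{ACJR}
classify conjunctive queries by their underlying graphs. There all queries on a given
graph are allowed, so edges can be told apart by their relation symbols.) The situation
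with counting subgraphs is similar. Arvind and Raman \cite{AR} gave a fixed-parameter
approximation scheme for patterns of bounded treewidth, and the converse is stated as
open by Bressan and Roth \cite{BR}. It is known for patterns that are hard to find,
such as bicliques \cite{Lin} and grids and walls \cite{CGL}.

Our approach comes from a different part of the subject. In their study of counting
CSPs with a fixed target, Bulatov and Hedayaty \cite{BH} introduced
\emph{max-implementations}. A gadget max-implements the set of those assignments of its
free variables that have the largest number of extensions, and many copies of the gadget
make all other assignments negligible. The fans of \cite{BZ} can be viewed in this way.
The copies, however, all share the same free variables, which is impossible in a graph of
bounded degree. We spread the copies along a cycle instead. We then design the target
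so that any change of value between two copies is expensive, however long the path
between them is.

We first show that for patterns of degree at most 3 the target may be given polynomially
bounded weights. Then we find patterns of a special form in every hereditary class that
contains graphs of bounded degree and arbitrarily large treewidth. The main part of the
paper proves that homomorphisms and embeddings of these patterns cannot be counted even
within a polynomial factor. As a result, bounded treewidth is the exact condition for
approximability in every monotone class, and in every hereditary class that has bounded
degree or excludes a minor. All these classifications use a closure assumption. We do
not classify arbitrary classes, and some natural cases that our method misses are listed
in the Conclusion.

\section{Preliminaries}

We write $[n]$ for $\{1,\ldots,n\}$, and $|G|$ for the number of vertices of a graph or
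elements of a structure $G$. Graphs are finite, undirected and loopless, except for
\emph{reflexive} graphs, which have a loop at every vertex. The reflexive graph obtained
by adding loops to $G$ is denoted by $G^\circ$. The numbers of homomorphisms and of
injective homomorphisms from $H$ to $G$ are denoted by $\hom(H,G)$ and $\emb(H,G)$.
Thus
\begin{equation}\label{equ:sandwich}
\emb(H,G)\le\hom(H,G)\le\hom(H,G^\circ).
\end{equation}

The \emph{Gaifman graph} $\Gf(\bA)$ of a structure $\bA$ joins two distinct elements if
they occur together in a tuple of some relation. The treewidth of $\bA$ is that of
$\Gf(\bA)$, and $\Gf(\cC)$ is the class of graphs isomorphic to Gaifman graphs of members
of $\cC$. In $\NCSP(\cC,-)$ we are given $\bA\in\cC$ and a structure $\bB$ of the same
signature, and the goal is to find $\hom(\bA,\bB)$. The case $|\bB|=1$ is trivial and
will be ignored. For a class $\cH$ of graphs, $\NHom(\cH)$ and $\NEmb(\cH)$ ask for
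$\hom(H,G)$ and $\emb(H,G)$, given $H\in\cH$ and a graph $G$. The latter number is the
number of subgraphs of $G$ isomorphic to $H$ multiplied by the number of automorphisms
of $H$. The parameter is always the size of the left-hand structure.

A randomised algorithm \emph{approximates} a value $z$ \emph{within a factor} $\rho$ if
its output lies between $z/\rho$ and $\rho z$ with probability at least $3/4$. An
\emph{FPRAS} achieves the factor $1+\varepsilon$ in time polynomial in $1/\varepsilon$
and the input size. For an \emph{FPTRAS} the running time may be multiplied by a
computable function of the parameter. Our lower bounds use the following standard
assumption.
\begin{itemize}
\item[(W)] Some problem in W[1] has no randomised fixed-parameter algorithm with bounded
error.
\end{itemize}

We reduce from the following problem, which we call \textsc{Grid CSP}. Its parameter is
an integer $k\ge2$. The $k\times k$ grid has $T=k^2$ vertices, which we identify with
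$[T]$, and $m=2k(k-1)$ edges. An instance consists of pairwise disjoint nonempty sets
$X_1,\ldots,X_T$ and a graph $\Lambda$ on $X=X_1\cup\dots\cup X_T$. A \emph{solution} is a
choice of $x_t\in X_t$, $t\in[T]$, such that $x_sx_t\in E(\Lambda)$ for every edge $st$ of
the grid. Deciding whether a solution exists is W[1]-hard, since Marx's \textsc{Grid
Tiling} problem is a special case, see \cite[Section~14.4]{Cygan}.

A class of graphs is \emph{monotone} if it is closed under subgraphs, and
\emph{hereditary} if it is closed under induced subgraphs. We call a class \emph{wide} if,
for some $d$, its members of maximum degree at most $d$ have unbounded treewidth. A graph
$Q$ is an \emph{induced minor} of $F$ if there are disjoint sets $S_a\subseteq V(F)$,
$a\in V(Q)$, each inducing a connected subgraph, such that for $a\ne b$ there is an edge
between $S_a$ and $S_b$ if and only if $ab\in E(Q)$. This relation is transitive.
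\emph{Walls} are the usual hexagonal grids. They have maximum degree 3 and unbounded
treewidth. A \emph{tripod} is a forest in which every component has at most three leaves.
We use the following structural results.

\begin{theorem}\label{the:structure}
\begin{enumerate}
\item \textup{(Robertson and Seymour \cite{RS})} For every wall, all graphs of
sufficiently large treewidth contain a subdivision of it as a subgraph.
\item \textup{(Korhonen \cite{Korhonen})} For all $d$ and $s$, every graph of maximum
degree at most $d$ and sufficiently large treewidth has the $s\times s$ grid as an induced
minor.
\item \textup{(Aboulker et al.\ \cite{AAKST})} For every graph $F$ and every wall, each
$F$-minor-free graph of sufficiently large treewidth has an induced subgraph that is a
subdivision of this wall or the line graph of such a subdivision.
\item \textup{(Lozin and Razgon \cite{LR})} A class defined by finitely many forbidden
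induced subgraphs that has unbounded treewidth contains all complete graphs, all complete
bipartite graphs, all tripods, or all line graphs of tripods.
\end{enumerate}
\end{theorem}

\section{Max-implementation and weighted targets}

In \cite{BH} the target is fixed, and one looks for a gadget whose numbers of extensions
single out a given relation. In our setting the roles are reversed. The class dictates
which gadgets exist, and we are free to choose the target. It is convenient to choose a
weighted target first, and then to turn weights into numbers of extensions.

\begin{defin}
A \emph{weighted graph} is a reflexive graph $\Omega$ with a positive integer $\alpha(z)$
for each vertex $z$ and a number $\beta(e)\in(0,1]$ for each edge $e$, loops included. The
\emph{weight} of a homomorphism $\vf\colon H\to\Omega$ is
\[
w(\vf)=\prod_{v\in V(H)}\alpha(\vf(v))\prod_{uv\in E(H)}\beta(\vf(u)\vf(v)),
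\]
and $Z(H)$ denotes the sum of the weights of all such homomorphisms.
\end{defin}

For an integer $L\ge1$ define a random graph $G_L$ as follows. Each $z\in V(\Omega)$ is
replaced with a set $V_z$ of $L\alpha(z)$ vertices. Distinct vertices $u\in V_z$,
$u'\in V_{z'}$ are joined with probability $\beta(zz')$ if $zz'\in E(\Omega)$, and are not
joined otherwise, all choices being independent. This is a standard construction, see,
e.g., \cite{LS}. The point of the next lemma is that, when the degree of $H$ is bounded,
the exponent of $N$ in $L$ does not depend on $H$.

\begin{lemma}\label{lem:weights}
Let $H$ be a graph with $h$ vertices and maximum degree at most 3. Let $N$ be an integer
such that $\beta(e)\ge1/N$ for all $e\in E(\Omega)$, and let $L=1000h^2N^3$. Then with
probability at least $9/10$
\[
\tfrac12L^hZ(H)\le\emb(H,G_L)\le\hom(H,G_L^\circ)\le20L^hZ(H).
\]
\end{lemma}

\begin{proof}
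Set $\mu=L^hZ(H)$ and $\eta=h^2N^3/L=1/1000$. A map $f$ to $V(G_L)$ \emph{lies over} a map
$\vf$ to $V(\Omega)$ if $f(v)\in V_{\vf(v)}$ for all $v$. As $\Omega$ is reflexive, every
homomorphism to $G_L^\circ$ lies over a homomorphism to $\Omega$.

Let $H'$ be any graph of maximum degree at most 3, with $h'$ vertices listed in some
order, and fix a homomorphism $\vf\colon H'\to\Omega$. For a map $f$ over $\vf$, let $J$ be
the set of vertices that have the same image as some earlier vertex. The number of maps
with a given $J$ is at most
\[
(h')^{|J|}\prod_{v\notin J}L\alpha(\vf(v))\le(h'/L)^{|J|}\prod_{v\in V(H')}L\alpha(\vf(v)).
\]
The edges with both ends outside $J$ are mapped to distinct pairs of distinct vertices, and
there are at most $3|J|$ other edges. Hence $f$ is a homomorphism to $G_L^\circ$ with
probability at most $N^{3|J|}\prod_{uv\in E(H')}\beta(\vf(u)\vf(v))$. Summing over $J$ and
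$\vf$ we get
\begin{equation}\label{equ:moment}
\Ex\hom(H',G_L^\circ)\le L^{h'}Z(H')\,(1+h'N^3/L)^{h'}.
\end{equation}
For $H'=H$ the right side is at most $e^\eta\mu$. By Markov's inequality, the last
inequality of the lemma fails with probability less than $0.06$.

Now let $Y=\emb(H,G_L)$. Over each homomorphism $\vf\colon H\to\Omega$ there are at least
$(1-h/L)^h\prod_vL\alpha(\vf(v))$ injective maps, so $\Ex Y\ge(1-\eta)\mu$. Applying
(\ref{equ:moment}) to the disjoint union of two copies of $H$ gives
$\Ex Y^2\le e^{4\eta}\mu^2$. Therefore
\[
\Ex(Y-\mu)^2\le(e^{4\eta}-1+2\eta)\mu^2\le7\eta\mu^2,
\]
and $Y<\mu/2$ with probability at most $28\eta<0.03$.
\end{proof}

\section{Patterns in hereditary classes}

Fix $k\ge2$ and $D\ge1$, let $T$ and $m$ be as above, and set $r=(m+1)D$. We build a graph
$Q$ from the $k\times k$ grid. A grid vertex $t$ of degree $d$ is replaced with a cycle on
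$d(r+1)$ vertices, called \emph{ring} $t$. The ring has $d$ \emph{ports}, one for each grid
edge at $t$, placed in the cyclic order of these edges in the plane. The ports divide the
rest of the ring into $d$ \emph{segments} of $r$ vertices each, and these vertices are called
\emph{anchors}. The two ports of each grid edge are joined by an edge called a \emph{wire}.
Finally, each anchor receives a pendant edge called its \emph{tail}. The graph $Q$ is
connected and planar, and all its vertices have degree 3 except for the ends of the tails.

\begin{defin}
A \emph{$(k,D)$-pattern} is a graph of maximum degree 3 obtained from $Q$ in two steps.
First, edges are subdivided so that each wire becomes a path of length at least $D+2$, and
each tail at ring $t$ becomes a path of length exactly $t$. Edges of the rings may be
subdivided arbitrarily. Second, any number of \emph{chords} are added, each joining two
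vertices of the same ring.
\end{defin}

We keep the names ring, wire, and tail for the subdivided cycles and paths, and the names
port and anchor for the original vertices. Only the tails have prescribed lengths. This
matters, because deleting vertices lets us shorten a pendant path but no other path.

The proof of the next lemma uses a familiar way of cleaning an induced minor, compare
\cite{AAKST}.

\begin{lemma}\label{lem:patterns}
A wide hereditary class contains a $(k,D)$-pattern for all $k\ge2$ and $D\ge1$.
\end{lemma}

\begin{proof}
Let $\ell=D+T+4$, and obtain $Q'$ by subdividing every edge of $Q$ with $\ell$ new vertices.
Being planar, $Q'$ is a minor of the $s\times s$ grid for some $s$. It is then an induced
minor of the graph obtained by subdividing every edge of this grid once, which is an induced
subgraph of the $(2s-1)\times(2s-1)$ grid. By Theorem~\ref{the:structure}(2) some member $F$
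of the class has $Q'$ as an induced minor. Let $S_a$, $a\in V(Q')$, be the corresponding sets.

For an edge $e=ab$ of $Q$, consider the union of the sets corresponding to the $\ell$ vertices
that subdivide $e$. In this union choose a shortest path $P_e$ from a vertex with a neighbour
in $S_a$ to a vertex with a neighbour in $S_b$. The path is induced and has at least $\ell$
vertices. Only its first vertex has a neighbour in $S_a$, and only its last vertex has a
neighbour in $S_b$. It has no neighbours in the other paths $P_{e'}$, or in the sets $S_{a'}$
for $a'\in V(Q)\setminus\{a,b\}$.

Let $a$ be a vertex of degree 3 in $Q$. Let $K$ be the subgraph induced by $S_a$ together
with the two vertices nearest to $S_a$ on each of the three paths $P_e$, $a\in e$. Then $K$
is connected, and the outer vertices $y_1,y_2,y_3$ of these three pairs have degree 1 in $K$.
Take a shortest $y_1$--$y_2$ path $P$ in $K$, and a shortest path $P'$ in $K$ from $y_3$ to a
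vertex $y$ that has a neighbour on $P$. The neighbours of $y$ on $P$ are internal vertices of
$P$, and they lie among three consecutive vertices of $P$. There are three cases.
\begin{itemize}
\item If $y$ has one neighbour on $P$, then $P\cup P'$ induces a subdivided claw.
\item If it has exactly two, and they are adjacent, then $P\cup P'$ induces a triangle with a
pendant path at each corner.
\item Otherwise we delete the vertex of $P$ between the first and the last neighbour of $y$,
and obtain an induced subdivided claw with centre $y$.
\end{itemize}
In each case the resulting graph $K_a$ has leaves $y_1,y_2,y_3$.

The graphs $K_a$ and the paths $P_e$ together induce a subdivision of $Q$ in which some
vertices of degree 3 are replaced with triangles. Each edge of $Q$ is represented by a path of
length at least $\ell-1$. In every triangle we declare the corner at which the wire or tail
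starts to be the port or anchor, route the ring through this corner, and regard the opposite
side as a chord. It remains to shorten each tail to the required length by deleting vertices.
The result is a $(k,D)$-pattern and an induced subgraph of $F$.
\end{proof}

\section{Max-implementations of bounded degree}

We can now state our main lower bound.

\begin{theorem}\label{the:main}
Assume \textup{(W)}, and let $c$ be a positive integer.
\begin{enumerate}
\item Let $\cC$ be a recursively enumerable class of structures of bounded arity such that
$\Gf(\cC)$ is hereditary and wide. Then no randomised fixed-parameter algorithm approximates
$\NCSP(\cC,-)$ within the factor $|\bB|^c$.
\item Let $\cH$ be a recursively enumerable class of graphs that is hereditary and wide. Then no
such algorithm approximates $\NHom(\cH)$ or $\NEmb(\cH)$ within the factor $|G|^c$.
\end{enumerate}
\end{theorem}

The proof is divided into four steps. In Section~\ref{sec:target} we encode an instance of
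\textsc{Grid CSP} by a weighted graph. Then we show, in Lemma~\ref{lem:tail}, that a tail of
length $t$ is a weighted max-implementation of the unary relation $X_t$. A single tail has only
a small effect, and Lemma~\ref{lem:rings} shows that a ring adds these effects up. Finally, in
Section~\ref{sec:reduction} we bound the number of homomorphisms, remove the weights, and choose
the constants.

\subsection{The target graph}\label{sec:target}

Fix an instance $X_1,\ldots,X_T,\Lambda$ of \textsc{Grid CSP}, and let $n=|X|$. Fix also a
$(k,D)$-pattern $H$ with $h$ vertices, and an integer $q\ge2$ with $q^T\ge n$. The graph $\Omega$
is obtained from the set $X$ as follows.
\begin{itemize}
\item To each $x\in X_t$ attach a path of length $t$, the \emph{ray} of $x$. Its last vertex is
called its \emph{tip}.
\item For each edge $xy$ of $\Lambda$ join $x$ and $y$ by a path of length $D+2$, a \emph{bridge}.
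Its first and last edges are called \emph{gates}. The other edges are called \emph{inner}, and are
numbered $1,\ldots,D$ starting from either end.
\item Add a loop at every vertex.
\end{itemize}
All rays and bridges consist of new vertices, apart from their ends in $X$. Hence
\begin{equation}\label{equ:size}
|\Omega|\le n+nT+n^2(D+1)\le(T+D+2)\,q^{2T}.
\end{equation}

Define a potential $p$ on the vertices. It equals $0$ on $X$ and on the bridges, $T+t$ at the tips
of the rays of length $t$, and $T$ at all remaining vertices of the rays. Define a cost $\kappa$ on
the edges. It equals $1$ on inner edges, $T$ on gates, and $0$ on loops and edges of rays. The
weights are
\[
\alpha(z)=q^{2p(z)},\qquad\beta(zz')=q^{-\kappa(zz')-p(z)-p(z')}.
\]
Observe that $\alpha(z)\le q^{4T}$ and $\beta(zz')\ge q^{-4T}$. For a homomorphism
$\vf\colon H\to\Omega$ we have
\begin{equation}\label{equ:weight}
\log_qw(\vf)=\sum_{v\in V(H)}(2-\deg v)\,p(\vf(v))-\sum_{uv\in E(H)}\kappa(\vf(u)\vf(v)).
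\end{equation}
Thus vertices of degree 2 do not feel the potential, and a path may stay at one vertex of $\Omega$
at no cost. This is why the unknown lengths of the wires and ring edges do no harm. Note also that
$D$ affects the lengths of the bridges but not the range of the weights.

\subsection{Tails}

\begin{lemma}\label{lem:tail}
Let $t\in[T]$, and let $z_0,\ldots,z_t$ be a walk in $\Omega$. Then $p(z_t)-p(z_0)\le T+t$, and
equality implies $z_0\in X_t$. For every $x\in X_t$ equality is attained by the walk along the ray
of $x$.
\end{lemma}

\begin{proof}
If $p(z_0)>0$, then $p(z_0)\ge T$ and the difference is at most $T$. The same bound holds if $z_t$
is not a tip. So suppose that $p(z_0)=0$ and $z_t$ is the tip of the ray of some $x\in X_s$. The
difference is then $T+s$. The walk visits $x$ and makes at least $s$ steps afterwards. Therefore
$s\le t$, and $s=t$ only if $z_0=x$. The last claim is immediate.
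\end{proof}

Let $U$ be the sum of the numbers $T+t$ over all anchors of $H$, where $t$ is the ring containing
the anchor. Given a homomorphism $\vf\colon H\to\Omega$, an anchor on ring $t$ is \emph{well placed}
if its image lies in $X_t$. Let $b(\vf)$ be the number of anchors that are not well placed. Let
$i(\vf)$ and $j(\vf)$ be the numbers of edges of $H$ mapped to inner edges and to gates, respectively.

\begin{corollary}\label{cor:weight}
For every homomorphism $\vf\colon H\to\Omega$ we have $w(\vf)\le q^{U-b(\vf)-i(\vf)-Tj(\vf)}$.
\end{corollary}

\begin{proof}
The only vertices of degree 1 in $H$ are the ends of the tails, all anchors have degree 3, and
$p\ge0$. So the first sum in (\ref{equ:weight}) is at most the sum, over all tails, of the potential
at the image of the end minus the potential at the image of the anchor. Potentials are integers, and
by Lemma~\ref{lem:tail} this is at most $U-b(\vf)$. The second sum equals $i(\vf)+Tj(\vf)$.
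\end{proof}

\subsection{Rings and wires}

A solution of \textsc{Grid CSP} gives a homomorphism in which all anchors are well placed and $mD$
edges are mapped to inner edges. We now show that any homomorphism that does less than $D$ worse
yields a solution. Nothing forces a ring to be mapped to a single vertex, or even into $X$. We
therefore round the homomorphism by cutting all bridges at a common position, as is done in
approximation algorithms for multiway cut \cite{CKR}.

\begin{lemma}\label{lem:rings}
If some homomorphism $\vf\colon H\to\Omega$ satisfies $b(\vf)+i(\vf)<(m+1)D$, then the instance of
\textsc{Grid CSP} has a solution.
\end{lemma}

\begin{proof}
Since $i(\vf)<(m+1)D$, there is $\ell\in[D]$ such that at most $m$ edges of $H$ are mapped to inner
edges numbered $\ell$. Delete the inner edge numbered $\ell$ from every bridge. Each component of the
remaining graph contains exactly one element of $X$. For $v\in V(H)$, let $g(v)$ be the element of $X$
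in the component of $\vf(v)$. Call an edge $uv$ of $H$ a \emph{jump} if $g(u)\ne g(v)$. A jump is mapped
to a deleted edge. Hence there are at most $m$ jumps, and $g(u)g(v)\in E(\Lambda)$ for every jump $uv$.

Since $b(\vf)<r$, every segment contains a well placed anchor. Select one in each segment. For a selected
anchor $v$ on ring $t$ we have $g(v)=\vf(v)\in X_t$. Every ring has at least two segments, so the selected
anchors divide it into paths, each of which contains exactly one port. We call these paths \emph{arcs}.
For an edge $st$ of the grid, let $Y_{st}$ be the union of its wire and the two arcs containing the ends of
this wire. The $m$ graphs $Y_{st}$ are pairwise edge-disjoint trees.

On $Y_{st}$ the function $g$ takes a value in $X_s$ and a value in $X_t$, so $Y_{st}$ contains a jump. As
there are at most $m$ jumps in total, it contains exactly one. Consequently $g$ takes exactly two values on
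$Y_{st}$, one in $X_s$ and one in $X_t$, and they are adjacent in $\Lambda$. In particular, $g$ has the same
value at the two ends of any arc. Going around ring $t$ we see that all its selected anchors have the same
value $x_t\in X_t$. The two values of $g$ on $Y_{st}$ are then $x_s$ and $x_t$. Thus $x_1,\ldots,x_T$ is a
solution.
\end{proof}

\subsection{The reduction}\label{sec:reduction}

So far we have bounded the weights of individual homomorphisms. Their number can be as large as a power of
$n$ that depends on $H$, and the cost of the gates is there to compensate for this.

\begin{lemma}\label{lem:gap}
If the instance of \textsc{Grid CSP} has a solution, then $Z(H)\ge q^{U-mD-2mT}$. Otherwise
$Z(H)\le4^h|\Omega|\,q^{U-(m+1)D}$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_T$ be a solution. Map all of ring $t$ to $x_t$, and map each of its tails onto the ray of
$x_t$. Map the wire between rings $s$ and $t$ to a walk that stays at $x_s$ as long as necessary and then
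crosses the bridge to $x_t$. This is possible because the wire has length at least $D+2$. Chords are mapped
to loops. By (\ref{equ:weight}) this homomorphism has weight $q^{U-m(D+2T)}$.

If there is no solution, then Corollary~\ref{cor:weight} and Lemma~\ref{lem:rings} give
\[
Z(H)\le q^{U-(m+1)D}\sum_\vf q^{-Tj(\vf)}.
\]
Choose a rooted spanning tree of $H$. The sum can only grow if we let $\vf$ range over the homomorphisms of
this tree and count only tree edges in $j(\vf)$. There are $|\Omega|$ choices for the image of the root.
Every vertex of $\Omega$ is incident with at most $n$ gates and at most three other edges, including its
loop. Therefore summing over the image of a leaf, given the image of its parent, contributes a factor of at
most $3+nq^{-T}\le4$. Removing leaves one at a time, we bound the sum by $4^h|\Omega|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Given an instance of \textsc{Grid CSP}, set
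\[
D=2mT+2T+38cT+3.
\]
Enumerate $\cC$ until a structure $\bA$ is found whose Gaifman graph $H$ is a $(k,D)$-pattern. In part~(2)
enumerate $\cH$ instead. The search ends by Lemma~\ref{lem:patterns}, and being a pattern is decidable. So
the time spent, the size of $\bA$, and $h=|H|$ are bounded by computable functions of $k$.

Let $q_0=1000h^24^h(T+D+2)$, and let $q$ be the least power of 2 with $q\ge q_0$ and $q^T\ge n$. Then
$q^T\le2^T\max(n,q_0^T)$. Construct $\Omega$, set $N=q^{4T}$ and $L=1000h^2N^3$, and sample $G=G_L$. All the
probabilities involved are powers of $1/2$, so this can be done exactly. By (\ref{equ:size}),
\[
4^h|\Omega|\le q^{2T+1}\qquad\text{and}\qquad|G|\le L\,|\Omega|\,q^{4T}\le q^{18T+1}\le q^{19T}.
\]
Thus $|G|$ is at most $n^{19}$ times a computable function of $k$, and the construction takes
fixed-parameter time. Put
\[
\theta=L^hq^{U-mD-2mT-19cT-1}.
\]

Suppose that the inequalities of Lemma~\ref{lem:weights} hold, which happens with probability at least
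$9/10$. If the instance has a solution, then by Lemma~\ref{lem:gap}
\[
\emb(H,G)\ge\tfrac12L^hq^{U-mD-2mT}=\tfrac12\,\theta q^{19cT+1}>\theta|G|^c.
\]
If it has none, then by the same lemma and the choice of $D$
\[
\hom(H,G^\circ)\le20L^hq^{2T+1}q^{U-(m+1)D}=20\,\theta q^{-19cT-1}<\theta|G|^{-c}.
\]
Now take an approximation within the factor $|G|^c$ of any of the three numbers in (\ref{equ:sandwich}), and
compare it with $\theta$. This decides the instance correctly with probability at least
$\frac9{10}\cdot\frac34>\frac23$. Since \textsc{Grid CSP} is W[1]-hard, part~(2) follows.

For part~(1), let $\bB$ be the structure on $V(G)$, in the signature of $\bA$, in which every relation
consists of all tuples whose entries are pairwise equal or adjacent in $G$. A map is a homomorphism from
$\bA$ to $\bB$ if and only if it is a homomorphism from $H$ to $G^\circ$. Hence
$\hom(\bA,\bB)=\hom(H,G^\circ)$ and $|\bB|=|G|$. The arity is bounded, so $\bB$ can be constructed in
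fixed-parameter time, and the same argument applies.
\end{proof}

\section{Conclusion}

Theorem~\ref{the:main} and the known algorithms give the classification announced in the Introduction.
Case~(a) below includes all minor-closed classes. It also includes all classes of structures of arity at most
2 that are closed under deleting elements and tuples.

\begin{theorem}\label{the:dichotomy}
Assume \textup{(W)}. Let $\cC$ be a recursively enumerable class of structures of bounded arity such that
$\Gf(\cC)$ is
\begin{itemize}
\item[(a)] monotone, or
\item[(b)] hereditary and of bounded degree, or
\item[(c)] hereditary and $F$-minor-free for some graph $F$.
\end{itemize}
If $\cC$ has bounded treewidth, then $\NCSP(\cC,-)$ can be solved exactly in polynomial time. Otherwise it has
no FPTRAS, and for no constant $c$ can it be approximated within the factor $|\bB|^c$ in randomised
fixed-parameter time.
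\end{theorem}

\begin{proof}
The algorithm is that of \cite{FG}. Suppose the treewidth is unbounded. Then $\Gf(\cC)$ is wide. In case~(a)
this follows from Theorem~\ref{the:structure}(1), and in case~(b) from the definition. In case~(c) it follows
from Theorem~\ref{the:structure}(3), because subdivided walls and their line graphs have maximum degree at most
4, and their treewidth grows with the wall. Now apply Theorem~\ref{the:main}(1), noting that an FPTRAS gives an
approximation within the factor $2\le|\bB|$.
\end{proof}

For graphs we can add one more family of classes.

\begin{corollary}\label{cor:graphs}
Assume \textup{(W)}. Let $\cH$ be a recursively enumerable class of graphs that satisfies one of (a)--(c), or is
defined by finitely many forbidden induced subgraphs. Then the following are equivalent:
\begin{enumerate}
\item $\cH$ has bounded treewidth;
\item $\NEmb(\cH)$ has an FPTRAS;
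\item $\NHom(\cH)$ has an FPRAS.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (1) implies (2) by \cite{AR}, and (3) by \cite{FG}. Suppose the treewidth is unbounded. If $\cH$ is
wide, then (2) and (3) fail by Theorem~\ref{the:main}(2). This covers (a)--(c), so assume that $\cH$ is defined
by forbidden induced subgraphs with at most $s$ vertices each, and apply Theorem~\ref{the:structure}(4).

If the edges of a wall are subdivided sufficiently many times, then all its induced subgraphs on at most $s$
vertices are tripods, and those of its line graph are line graphs of tripods. Hence $\cH$ is wide if it contains
all tripods or all their line graphs. If $\cH$ contains all complete graphs, then (2) or (3) would give a
randomised fixed-parameter algorithm for \textsc{Clique}.

Finally, suppose $\cH$ contains all complete bipartite graphs. Then (2) fails, since deciding whether a graph has
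a subgraph $K_{t,t}$ is W[1]-hard \cite{Lin}. For (3), let $G$ have $n$ vertices and at least one edge, and let $M$
be the largest number of edges in a complete bipartite subgraph of $G$. Grouping homomorphisms by the images of the
two sides of $K_{t,t}$, we get
\[
M^t\le\hom(K_{t,t},G)\le4^nM^t.
\]
For $t=n^2(2n+3)$ we have $(1+1/M)^t\ge2^{2n+3}$, so an approximation within the factor 2 determines $M$. Finding
$M$ is NP-hard \cite{Peeters}. Thus (3) would imply $\mathrm{NP}\subseteq\mathrm{BPP}$, contrary to (W).
\end{proof}

The argument for complete bipartite graphs uses patterns larger than the target, so it says nothing about
fixed-parameter algorithms. These graphs, like the full square grids, have no pendant paths from which tails could
be made.

\begin{problem}
Does $\NHom(\cH)$ have an FPTRAS when $\cH$ is the class of complete bipartite graphs, or the class of square grids?
\end{problem}

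There are also sparse hereditary classes of unbounded treewidth that are not wide. They arise, for instance, from
layered wheels \cite{ST}, whose treewidth depends on vertices of large degree. Lemma~\ref{lem:weights} does not apply
to such graphs.

\begin{problem}
Does Theorem~\ref{the:dichotomy} hold for every hereditary class?
\end{problem}

\end{document}
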